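# An infinite-dimensional Ramsey theorem for the Urysohn sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bice, de Rancourt, Hubička and Konečný showed that finite tuples in the Urysohn sphere have compact big Ramsey degrees. We prove a canonical Ramsey theorem for infinite tuples, and hence for Borel colourings of the embeddings of any separable metric space of diameter at most 1, including the Urysohn sphere itself. The canonical invariant and its metric are explicit. We deduce that such a space has a compact big Ramsey degree exactly when it is totally bounded, and we compute the degree. We also identify the universal completion flow of the isometry group. In contrast, we show that the Gurarij space is not even oscillation stable.

## 1. Introduction

Let $\mathbb S$ be the Urysohn sphere and $M$ the monoid of its isometric self-embeddings. Powers $\mathbb S^I$ carry the supremum metric $d_\infty$, but "Borel" always refers to the product topology. For a pseudometric $\rho\le1$ on $I$, put
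$$X_\rho=\{x\in\mathbb S^I: d(x_i,x_j)=\rho(i,j)\text{ for all }i,j\}.$$
This is the space of isometric embeddings into $\mathbb S$ of the metric completion of $(I,\rho)$.

We use the terminology of [1] for a monoid acting isometrically on a metric space $X$. A *colouring* is a 1-Lipschitz map from $X$ to a compact metric space. A colouring $\chi:X\to K$ is a *big Ramsey colouring* if it has the following two properties.

- It is *persistent*: $\chi(pX)$ is dense in $K$ for every $p$.
- It is *universal*: for every colouring $\psi:X\to L$, every $p$ and every $\varepsilon>0$, there are $q$ and a 1-Lipschitz $f:K\to L$ with $d(\psi,f\chi)\le\varepsilon$ on $pqX$.

A compactum $K$ is *universal* if every colouring is, for every $\varepsilon$, within $\varepsilon$ on some $qX$ of a composition of 1-Lipschitz maps $X\to K\to L$. The *big Ramsey degree* is the universal compactum that is a 1-Lipschitz image of all the others.

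### Previous results

Nguyen Van Thé and Sauer [6] proved that $\mathbb S$ is oscillation stable. A second proof is in [2].

The main theorem on $\mathbb S$ in [1] states that $\mathbb S^I$ has a big Ramsey colouring for **finite** $I$. It is non-constructive and leaves the degree undetermined. A talk abstract on the same project [3] announces a characterization of these degrees and mentions unspecified dynamical objects. I know of no written statement or proof of that characterization, and I claim no priority for the finite case of Corollary B below.

Ramsey theorems for colourings of infinite substructures are known for some discrete structures, such as limits of finitely constrained binary free amalgamation classes [7]. I know of none for $\mathbb S$.

### The invariant

A *bracket* on a nonempty set $I$ is a pair $b=(l,u)$ of symmetric functions $I^2\to[0,1]$ such that:

- **(B1)** $l$ is a pseudometric, and $u(i,k)\le u(i,j)+l(j,k)$;
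- **(B2)** $u(i,i)+u(j,j)\le 2u(i,j)$, and $2l(i,j)+\min\{u(i,i),u(j,j)\}\le2$.

Think of $l$ and $u$ as lower and upper bounds on an unknown metric. Write $b\le b'$ if $l\le l'$ and $u\ge u'$. The least bracket is $\bot=(0,1)$. Put
$$d(b,b')=\tfrac12\max\{\|l-l'\|_\infty,\|u-u'\|_\infty\}.$$

A *profile* on $I$ is the closure of the range of a continuous nondecreasing path of brackets $(l_t,u_t)_{t\ge0}$ such that:

- the path starts at $\bot$;
- each pseudometric $l_t$ is totally bounded;
- $l_t$ and $u_t$ converge pointwise to the same function $\rho$, called the *end* of the profile.

Let $K_I$ be the space of profiles with the Hausdorff metric, and $K_\rho$ the subspace of those with end $\rho$. For finite $I$, profiles are just the monotone arcs in the polyhedron (B1)–(B2) that run from $\bot$ to the set $\{l=u\}$.

Every nonempty $F\subseteq[0,1]^I$ defines a bracket $\operatorname{br}(F)$ by
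$$l(i,j)=\sup_{f\in F}|f(i)-f(j)|,\qquad u(i,j)=\min\Big\{1,\inf_{f\in F}(f(i)+f(j))\Big\}.$$
For a map $x:J\to I$, let $b^x$ denote the pullback of $b$ to $J$.

Fix a dense sequence $(s_n)_{n\ge1}$ in $\mathbb S$. Put $f_0=1$ and $f_n=d(s_n,\cdot)$, and interpolate affinely to obtain $f_t$ for real $t\ge0$. Define
$$\beta_t=\operatorname{br}\{f_s:s\le t\},\qquad \chi(x)=\overline{\{\beta_t^x:t\ge0\}}\quad(x\in\mathbb S^I).$$
We check in Section 2 that $\chi:\mathbb S^I\to K_I$ is well defined and 1-Lipschitz.

### Results

**Theorem A.** *Let $I$ be finite or countably infinite.*

1. *For every $\rho$ and every $p\in M$, the set $\chi(pX_\rho)$ is dense in $K_\rho$.*
2. *Let $X\subseteq\mathbb S^I$ be a nonempty $M$-invariant Borel set and $\psi:X\to L$ a Borel colouring. Let $\mathcal C\subseteq K_I$ be totally bounded, $p\in M$ and $\varepsilon>0$. Then there is $q\in M$ such that:*

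   *(a) $d(\chi(pqx),\chi(x))\le\varepsilon$ for every tuple $x$ of any length;*

   *(b) for all $x,y\in pqX$ whose profiles are within $\varepsilon$ of $\mathcal C$,*
$$d(\psi(x),\psi(y))\le d(\chi(x),\chi(y))+200\varepsilon .$$
3. *For infinite $I$, total boundedness of $\mathcal C$ cannot be omitted from (2).*

For example, a Borel colouring of the self-embeddings of $\mathbb S$ is almost constant, inside a suitable copy of $\mathbb S$, on all embeddings whose profile is near a prescribed one.

**Corollary B.** *For finite $I$, the map $\chi:\mathbb S^I\to K_I$ is a big Ramsey colouring and $K_I$ is the big Ramsey degree. For countable $I$, the action on $X_\rho$ has a compact big Ramsey degree if and only if $\rho$ is totally bounded. In that case $\chi$ is a big Ramsey colouring and the degree is $K_\rho$.*

The two motivations given in [1] are Zucker's completion flows [9] and oscillation in Banach spaces. We obtain a result on each.

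**Theorem C.** *The group $\operatorname{Iso}(\mathbb S)$ has a universal completion flow, unique up to isomorphism. It is the compact metrizable space of coherent assignments of profiles to the finite tuples of $\mathbb S$.*

**Theorem D.** *Let $E$ be a separable real Banach space containing a linear isometric copy of the space $c$ of convergent sequences, for example $C[0,1]$ or the Gurarij space. Under linear isometric self-embeddings, no finite power of the sphere $S_E$ admits a universal compactum. In particular, $E$ is not oscillation stable.*

By comparison, $c_0$ is oscillation stable [10], and so is $\ell_\infty$ for weak-\* Borel colourings [1, 2].

### Tools and credit

Let $\mathcal R$ be the monoid of rigid surjections $\mathbb N\to\mathbb N$, that is, surjections whose values first appear in increasing order. We use three known facts.

- **(U)** If $Y$ is a separable pseudometric space of diameter at most 1, every distance-preserving map from a finite subset of $Y$ to $\mathbb S$ extends to a distance-preserving map on $Y$.
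- **(OS)** For every colouring $\phi$ of $\mathbb S$ and every $\varepsilon>0$, there is $r\in M$ with $\operatorname{diam}\phi(r\mathbb S)\le\varepsilon$ [6].
- **(CS)** If $\mathcal R$ is partitioned into finitely many sets from the σ-algebra generated by the analytic sets, then one of them contains $\mathcal R\sigma$ for some $\sigma\in\mathcal R$ ([4]; see [5, §5.6]).

The use of (CS) for big Ramsey degrees is due to Hubička [8]. The running lower and upper bounds, and the sequence space in Section 4, are adapted from [2]. Profiles are modelled on the "pumpkins" of [1] and the diaries of [11]. Theorem D develops the idea of counting alternations, used in [1] for pairs in $c_0$.

## 2. Brackets

Define the one-sided distance
$$e(b,b')=\tfrac12\sup_{i,j}\max\{l(i,j)-l'(i,j),\ u'(i,j)-u(i,j)\}.$$
It is nondecreasing in $b$ and nonincreasing in $b'$, and $d(b,b')=\max\{e(b,b'),e(b',b)\}$. In particular, balls are order-convex. Directly from the definitions,
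$$e(\operatorname{br}F,\operatorname{br}F')\le\delta\quad\text{if every member of $F$ is uniformly within $\delta$ of $F'$.}\tag{1}$$

For a bracket $b=(l,u)$ on $I$, let
$$P(b)=\{f\in[0,1]^I: |f(i)-f(j)|\le l(i,j),\ f(i)+f(j)\ge u(i,j)\text{ for all }i,j\}.$$
The members of $P(\rho,\rho)$ are the *Katětov functions* of $\rho$. If $l$ is totally bounded, then $P(b)$ is compact in the uniform norm, by Arzelà–Ascoli.

**Lemma 1.**

1. *$P(b^x)=\{f\circ x:f\in P(b)\}$ for every $x:J\to I$.*
2. *$\operatorname{br}(P(b))=b$.*
3. *Every $f\in P(b)$ is within $e(b,b')$ of a member of $P(b')$.*

*Proof.* (1) One inclusion is clear. Given $h\in P(b^x)$, put
$$f(i)=\min\{1,\inf_j(h(j)+l(x_j,i))\}.$$
Then $f$ is 1-Lipschitz for $l$ and $f\circ x=h$. Since $h(j)+h(j')\ge u(x_j,x_{j'})$, two applications of (B1) give $f(i)+f(i')\ge u(i,i')$.

(2) By (1) we may assume $I=\{1,2\}$, and it suffices to attain $u_{12}$ and $l_{12}$. (Diagonal entries are covered by constant maps $x$.) Put $\kappa=(2u_{12}-u_{11}-u_{22})/4\ge0$. By (B1), the pair $(u_{11}/2+\kappa,\ u_{22}/2+\kappa)$ lies in $P(b)$, and its sum is $u_{12}$. If, say, $u_{22}\le u_{11}$, then $(1,1-l_{12})\in P(b)$ by (B2).

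(3) Put $\delta=e(b,b')$ and
$$f'(i)=\min\{1,\inf_j(f(j)+\delta+l'(j,i))\}.$$
Since $l'\ge l-2\delta$, we have $|f-f'|\le\delta$. Since $f(j)+f(j')+2\delta\ge u'(j,j')$, we get $f'\in P(b')$ as in (1). ∎

The functions $f_t$ are Katětov on $\mathbb S$, and $\|f_s-f_t\|_\infty\le|s-t|$. So $t\mapsto\beta_t$ is nondecreasing and 1-Lipschitz, and it starts at $\bot$. It converges pointwise to $(d,d)$ because $(s_n)$ is dense. The first component of $\beta_t$ is at most $\max_{n\le\lceil t\rceil}|f_n(y)-f_n(z)|$, so it is totally bounded. Hence $\chi(X_\rho)\subseteq K_\rho$.

Both components of $\beta_t$ are 1-Lipschitz in each variable, so $\chi$ is 1-Lipschitz. Pullback of profiles, $\Gamma^x=\overline{\{b^x:b\in\Gamma\}}$, is also 1-Lipschitz, and
$$\chi(y\circ x)=\chi(y)^x.\tag{2}$$

## 3. Every profile is unavoidable

For finite nonempty $A\subseteq\mathbb S$, put
$$\alpha_A=(l_A,u_A)=\operatorname{br}\{d(a,\cdot):a\in A\}.$$
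Then $l_A\le d\le u_A$, with equality throughout when one argument lies in $A$. We first prove oscillation stability relative to $A$.

**Lemma 2.** *For every colouring $\phi:\mathbb S\to L$ and every $\varepsilon>0$, there is $q\in M$ fixing $A$ pointwise such that*
$$d(\phi(qy),\phi(qz))\le l_A(y,z)+\varepsilon\qquad(y,z\in\mathbb S).$$

*Proof.* On $\mathbb S^2$ define
$$D((y,y'),(z,z'))=\min\{u_A(y,z),\ \max\{l_A(y,z),d(y',z')\}\}.$$
Note that $l_A\le D\le u_A$. To check the triangle inequality, suppose first that one of the two summands equals its $u_A$-term. Then the inequality follows from (B1). Otherwise it follows from the triangle inequality for $\max\{l_A,d\}$. So $D$ is a separable pseudometric.

For $a\in A$ we have $D((a,y'),(z,z'))=d(a,z)$. By (U) there is a distance-preserving map $j:(\mathbb S^2,D)\to\mathbb S$ with $j(a,a)=a$ for $a\in A$. Then $j(a,y')=a$ for every $y'$.

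Let $L'$ be the space of maps $\mathbb S\to L$ that are 1-Lipschitz for $l_A$, with the uniform metric. It is compact because $l_A$ is totally bounded. The formula $\Phi(y')=\phi(j(\cdot,y'))$ defines a colouring $\Phi:\mathbb S\to L'$. By (OS), choose $r\in M$ with $\operatorname{diam}\Phi(r\mathbb S)\le\varepsilon$.

Put $q(y)=j(y,ry)$. This map fixes $A$, and it is isometric because $l_A\le d\le u_A$. Since $\phi(qy)=\Phi(ry)(y)$, the required inequality follows. ∎

**Proposition 3.** *Let $I$ be any nonempty set, $\Gamma\in K_\rho$, $Q\subseteq M$ finite and $\varepsilon>0$. There is $x\in X_\rho$ with $d(\chi(px),\Gamma)\le3\varepsilon$ for all $p\in Q$.*

*Proof.* **Step 1: realize $\Gamma$ by finite sets.** Sample a path defining $\Gamma$, at times tending to infinity, to get $\bot=b_0\le b_1\le\cdots$ with $d(b_n,b_{n+1})\le\varepsilon$. Choose increasing finite sets $F_n\subseteq P(b_n)$, with $F_n$ being $2^{-n}\varepsilon$-dense in $P(b_n)$. By (1) and Lemma 1(2),
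$$d(\operatorname{br}F_n,b_n)\le2^{-n}\varepsilon.$$

All members of $F=\bigcup F_n$ are Katětov for $\rho$. So the distances $\rho(i,j)$, $f(i)$ and $\|f-f'\|_\infty$ make $I\sqcup F$ a pseudometric space (Katětov's construction). The upper component of $b_n$ tends to 0 at each $(i,i)$, so $\inf_{f\in F}f(i)=0$. Thus the countable set $F$ is dense.

By (U), map this space into $\mathbb S$. We get $y\in X_\rho$ and increasing finite sets $A_n\subseteq \mathbb S$ with
$$d(\alpha_{A_n}^y,b_n)\le\varepsilon,\qquad y(I)\subseteq Y:=\overline{\textstyle\bigcup_n A_n}.$$

**Step 2: fusion.** Start with $r_{-1}=\mathrm{id}$ and $t_{-1}=0$. Given $r_{n-1}$, choose an integer $t_n>t_{n-1}$ such that every point of $pr_{n-1}A_n$, for $p\in Q$, is within $\varepsilon$ of some $s_k$ with $k\le t_n$. Apply Lemma 2 to $A_n$ and the colouring
$$z\mapsto(f_k(pr_{n-1}z))_{k\le t_n,\,p\in Q}.$$
Let $q_n$ be the resulting embedding, and put $r_n=r_{n-1}q_n$.

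We claim that
$$d(\beta_{t_n}^{pr_m},\alpha_{A_n})\le\varepsilon\qquad(m\ge n,\ p\in Q).\tag{3}$$
Write $A=A_n$. Since $r_m$ agrees with $r_{n-1}$ on $A$, each $d(a,\cdot)$ with $a\in A$ is within $\varepsilon$ of some $f_k\circ pr_m$ with $k\le t_n$. By (1), $e(\alpha_A,\beta_{t_n}^{pr_m})\le\varepsilon$.

For the other direction, let $h=f_s\circ pr_m$ with $s\le t_n$. The maps $q_{n+1},\dots,q_m$ fix $A$, so they preserve $l_A$. Hence
$$|h(z)-h(z')|\le l_A(z,z')+\varepsilon.$$
Fix $z,z'$. The function $u_A(\cdot,z')$ is Katětov, being the extension of $d(\cdot,z')|_A$ constructed in Lemma 1(1). Realizing it on $A\cup\{z\}$ gives $z''$ with $l_A(z',z'')=0$ and $d(z,z'')=u_A(z,z')$. Since $h$ is Katětov,
$$h(z)+h(z')\ge h(z)+h(z'')-\varepsilon\ge u_A(z,z')-\varepsilon.$$
This proves (3).

**Step 3: the limit.** The sequence $(r_m)$ is eventually constant on each $A_n$. So it converges pointwise on $Y$ to an isometric embedding $r:Y\to\mathbb S$. Put $x=r\circ y$. Passing to the limit in (3) gives
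$$d(\beta_{t_n}^{px},b_n)\le2\varepsilon.$$
By order-convexity of balls, $\beta^{px}_t$ is within $3\varepsilon$ of $b_n$ for $t_n\le t\le t_{n+1}$, and within $2\varepsilon$ of $b_0$ for $t\le t_0$. Conversely, $\Gamma$ lies within $\varepsilon$ of $\{b_n:n\ge0\}$, and hence within $3\varepsilon$ of $\chi(px)$. ∎

This proves Theorem A(1). Now take $I=\mathbb S$ and $\Gamma=\chi(\mathrm{id})$, so that $X_\rho=M$. Together with (2), Proposition 3 gives the following.

**Corollary 4.** *For finite $Q\subseteq M$ and $\varepsilon>0$, there is $q\in M$ such that $d(\chi(pqx),\chi(x))\le\varepsilon$ for all $p\in Q$ and all tuples $x$.*

## 4. The Ramsey theorem

### A space of sequences

On $\mathbb T=\{a\in[0,1]^{\mathbb N}:\inf_n a_n=0\}$ define
$$D(a,a')=\min\Big\{1,\ \inf_n\max\big\{a_n+a'_n,\ \max_{m\le n}|a_m-a'_m|\big\}\Big\}.$$
Since $a_n+a'_n\le2a_n+\|a-a'\|_\infty$, we have $D(a,a')\le\|a-a'\|_\infty$.

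For the triangle inequality, take an index $n$ for $(a,a')$ and an index $n'$ for $(a',a'')$. By symmetry assume $n\le n'$. Use the index $n$ for $(a,a'')$, noting that $a_n+a''_n\le a_n+a'_n+|a'_n-a''_n|$.

So $D$ is a pseudometric. Finitely supported rational sequences are dense: approximate $a$ up to an index where it is small. By (U), fix a distance-preserving map $\iota:\mathbb T\to\mathbb S$. It is Borel for the product topology, because $D$ is separable and each $D(\cdot,a')$ is Borel.

Let $(h_n)$ be Katětov functions on $\mathbb S$ with $\inf_nh_n(y)=0$ for all $y$. Then
$$y\mapsto\iota\big((h_n(y))_n\big)\quad\text{belongs to }M.\tag{4}$$
Indeed, $h_n(y)+h_n(z)\ge d(y,z)$ gives one inequality, and $D\le\|\cdot\|_\infty$ gives the other.

### Coding tuples

Fix $\eta>0$ and a countable set $I$. Choose increasing finite sets $H_k\subseteq P(\beta_{k\eta})$ such that $H_k$ is $\eta$-dense in $P(\beta_{k\eta})$ and contains $f_n$ for all integers $n\le k\eta$.

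Let $(h_n)$ be the concatenation of blocks $0,1,2,\dots$, where block $k$ consists of $|H_k|$ consecutive passes through $H_k$. For $x\in\mathbb S^I$, put
$$\hat x=(h_n\circ x)_n\in W:=([0,1]^I)^{\mathbb N}.$$
We give $W$ the supremum distance and regard $\mathbb T^I$ as a subset of $W$. Then $\hat x\in\mathbb T^I$. The monoid $\mathcal R$ acts on $W$ by $a\tau=(a_{\tau(n)})_n$.

We record two facts.

- **(H1)** $H_0$ consists of constant functions, so all the sequences $\hat x$ agree on block 0.
- **(H2)** For $k\ge1$, each member of $P(\beta^x_{k\eta})$ is within $2\eta$ of an entry of $\hat x$ in block $k-1$.

Fact (H2) follows from Lemma 1(1), Lemma 1(3) and $d(\beta_{k\eta},\beta_{(k-1)\eta})\le\eta$.

**Lemma 5 (matching).** *If $d(\chi(x),\chi(y))<\delta$, there are $\tau,\tau'\in\mathcal R$ with $\|\hat x\tau-\hat y\tau'\|\le\delta+2\eta$.*

*Proof.* We list the pairs $(\tau(m),\tau'(m))$ in order. By (H1) we may begin with the pairs $(n,n)$ for $n$ in block 0.

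Suppose that the indices used so far are those below $n$ on the left and those below $n'$ on the right. A *left move* appends a pair $(n,j)$ with $j<n'$ and $\|\hat x_n-\hat y_j\|\le\delta+2\eta$. A *right move* is defined symmetrically.

Let $n$ and $n'$ lie in blocks $k$ and $k'$, and put $b=\beta^x_{k\eta}$ and $b'=\beta^y_{k'\eta}$. By Lemma 1(3) and (H2), a left move is available if $e(b,b')\le\delta$, and a right move is available if $e(b',b)\le\delta$.

Choose $t$, depending only on $n$, with $d(b,\beta^y_t)\le\delta$. If $t\le k'\eta$, then $e(b,b')\le\delta$. Otherwise $b'\le\beta^y_t$, so $e(b',b)\le\delta$. Thus some move is always available.

In each round, make a move on every side where one is available. If $n$ were eventually constant, then $n'$ would tend to infinity. Eventually $k'\eta\ge t$, and a left move would be made, a contradiction. By symmetry both indices tend to infinity, so $\tau$ and $\tau'$ are rigid surjections. ∎

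The next lemma is what allows infinite $I$. It shows that all tuples with nearly the same profile are coded near a single $\mathcal R$-orbit.

**Lemma 6 (templates).** *For every $x\in\mathbb S^I$ there is $w\in W$ with the following property. Whenever $d(\chi(x),\chi(y))<4\eta$, there is $\pi\in\mathcal R$ with $\|\hat y-w\pi\|\le20\eta$.*

*Proof.* Put $\delta=6\eta$. Go through $\hat x$, selecting an entry if it is more than $2\delta$ from all previously selected entries. Let $w$ list the selected entries in order. If there are only finitely many, follow them by infinitely many copies of $\hat x_0$.

Given $y$, Lemma 5 provides $\tau,\tau'$ with $\|\hat x\tau-\hat y\tau'\|\le\delta$. Define $\pi(n)$ recursively. Let $j$ be the least index not yet used as a value of $\pi$.

- If $\|\hat y_n-w_j\|\le\delta$, put $\pi(n)=j$. This case occurs at $n=0$.
- Otherwise, let $\pi(n)$ be a used index minimizing $\|\hat y_n-w_{\pi(n)}\|$.

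Every $w_j$ is within $\delta$ of an entry of $\hat y$, and every entry of $\hat y$ recurs infinitely often. Hence $\pi\in\mathcal R$.

On block 0 the sequences $\hat x$ and $\hat y$ agree. By induction, for $n$ in that block, all entries selected from $\hat x_0,\dots,\hat x_n$ have been used by step $n$. So the error on block 0 is at most $2\delta$.

We claim that, at the end of block $k$, every entry $\hat y_n$ of that block is within $3\delta$ of a used term of $w$. Let $m$ be least with $\tau'(m)=n$, and put $j=\tau(m)$. By rigidity, each of $\hat x_0,\dots,\hat x_j$ is within $\delta$ of one of $\hat y_0,\dots,\hat y_n$. The latter all belong to $\{h\circ y:h\in H_k\}$.

Let $w_0,\dots,w_r$ be the entries selected from $\hat x_0,\dots,\hat x_j$. They are more than $2\delta$ apart, so $r+1\le|H_k|$. Each pass through $H_k$ uses the first of them that is still unused, if there is one. So all of them are used by the end of block $k$. Now $\hat y_n$ is within $\delta$ of $\hat x_j$, which is within $2\delta$ of one of $w_0,\dots,w_r$. This proves the claim.

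By the claim and (H2), the error on block $k+1$ is at most $3\delta+2\eta=20\eta$. ∎

**Proposition 7.** *Let $X,\psi,\mathcal C$ be as in Theorem A(2), and let $X'=\{x\in X:d(\chi(x),\mathcal C)\le\eta\}$. There is $q\in M$ with*
$$d(\psi(qx),\psi(qy))\le d(\chi(x),\chi(y))+87\eta\qquad(x,y\in X').$$

*Proof.* The set $\chi(X')$ is covered by finitely many sets of diameter at most $3\eta$. By Lemma 6 there is a finite $W_0\subseteq W$ such that every $\hat x$ with $x\in X'$ is within $20\eta$ of some $w\pi$ with $w\in W_0$ and $\pi\in\mathcal R$.

Let $Z$ be a finite $\eta$-dense subset of $L$. For $z\in Z$ and $a\in W$, define
$$\Psi_z(a)=\inf\{d(\psi(x),z)+d_\infty(x,\iota a')+\|a'-a\|:\ x\in X,\ a'\in\mathbb T^I\},$$
where $\iota$ is applied coordinatewise. This function is bounded and 1-Lipschitz. Since $\psi$ and $\iota$ are 1-Lipschitz,
$$\Psi_z(a)=d(\psi(\iota a),z)\quad\text{whenever }a\in\mathbb T^I\text{ and }\iota a\in X.$$

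The expression under the infimum is Borel in $(a,x,a')$, because $I$ is countable. So each set $\{\Psi_z<r\}$ is analytic. The maps $\tau\mapsto w\tau$ are continuous for the product topologies. We may therefore apply (CS) to the finite-valued map
$$\tau\mapsto\big(\lfloor\Psi_z(w\tau)/\eta\rfloor\big)_{z\in Z,\,w\in W_0}.$$
We obtain $\sigma\in\mathcal R$ such that each function $\tau\mapsto\Psi_z(w\tau\sigma)$ oscillates by at most $\eta$. Consequently, for $x\in X'$, the function $\tau\mapsto\Psi_z(\hat x\tau\sigma)$ oscillates by at most $41\eta$.

Define $q(v)=\iota((h_{\sigma(n)}(v))_n)$. By (4), $q\in M$. For $x\in X$ we have $\iota(\hat x\sigma)=qx\in X$, so $\Psi_z(\hat x\sigma)=d(\psi(qx),z)$.

Let $x,y\in X'$. Lemma 5 gives $\tau,\tau'$ with $\|\hat x\tau-\hat y\tau'\|\le d(\chi(x),\chi(y))+3\eta$. Comparing the values of $\Psi_z$ at $\hat x\sigma$, $\hat x\tau\sigma$, $\hat y\tau'\sigma$ and $\hat y\sigma$ gives
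$$|d(\psi(qx),z)-d(\psi(qy),z)|\le d(\chi(x),\chi(y))+85\eta.$$
Choose $z$ within $\eta$ of $\psi(qx)$ to finish. ∎

**Proof of Theorem A(2).** Apply Proposition 7 to $\psi\circ p$ with $\eta=2\varepsilon$, obtaining $q_1$. Apply Corollary 4 to $Q=\{\mathrm{id},pq_1\}$ with error $\varepsilon/2$, obtaining $q_2$. Put $q=q_1q_2$. Then (a) holds.

Let $x=pqx_0$ and $y=pqy_0$ be as in (b). The profiles of $q_2x_0$ and $q_2y_0$ are within $\varepsilon$ of those of $x$ and $y$, and so within $\eta$ of $\mathcal C$. Therefore
$$d(\psi(x),\psi(y))\le d(\chi(q_2x_0),\chi(q_2y_0))+174\varepsilon\le d(\chi(x),\chi(y))+176\varepsilon.\qquad∎$$

**Proof of Theorem A(3).** Write $[y,z]_k$ for the sequence consisting of $k$ copies of $y$ followed by infinitely many copies of $z$. Let $\psi(x)$ be the $d_\infty$-distance from $x$ to the countable set $\{[s_n,s_m]_k:n\le k,\ m\ge1\}$. This is a Borel colouring of $\mathbb S^{\mathbb N}$.

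In any copy of $\mathbb S$, choose $y,z$ at distance 1. For large $k$ we have $\psi([y,z]_k)\le1/12$. Fix such a $k$. By (OS), pass to a subcopy on which $f_1,\dots,f_k$ oscillate by at most $1/3$. By A(1), this subcopy contains pairs $(y',z')$ at distance 1 with profile arbitrarily close to that of $(y,z)$.

Since $f_n(y')+f_n(z')\ge1$, we have $d(s_n,y')\ge1/3$ for $n\le k$. Also, $[y',z']_k$ is at distance at least $1/2$ from every $[s_n,s_m]_{k'}$ with $k'\ne k$. So $\psi([y',z']_k)\ge1/3$.

By (2), every copy therefore contains two sequences with arbitrarily close profiles whose colours differ by at least $1/4$. ∎

## 5. Proof of Corollary B

Let $(X,K)$ be either $(\mathbb S^I,K_I)$ with $I$ finite, or $(X_\rho,K_\rho)$ with $\rho$ totally bounded.

**Compactness of $K$.** For finite $I$, the space of brackets is compact. For totally bounded $\rho$, the brackets below $(\rho,\rho)$ form a compact space, by (B1) and Arzelà–Ascoli. In both cases, every profile is thus a compact connected chain from $\bot$ to a bracket of the form $(\rho,\rho)$.

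Conversely, every such chain is a profile. Indeed, let $(i_n,j_n)$ enumerate $I^2$. The function $\sum_n2^{-n}(l-u)(i_n,j_n)$ is continuous and strictly increasing, so it identifies the chain with a closed interval. These chains form a closed subset of the hyperspace of a compactum, so $K$ is compact.

**Universality of $\chi$.** The product and uniform topologies agree on $X$, so every colouring $\psi:X\to L$ is Borel. Given $p$, apply Theorem A(2) with $\mathcal C=K$ and $\varepsilon=1/n$ to obtain $q_n$. Let
$$R_n=\overline{\{(\chi(x),\psi(x)):x\in pq_nX\}}\subseteq K\times L.$$
By A(1), each $R_n$ projects onto $K$. Pass to a subsequence converging to some $R$ in the Hausdorff metric $d_H$. By (b), $R$ is the graph of a 1-Lipschitz map $f:K\to L$. On $pq_nX$ we have $d(\psi,f\chi)\le2d_H(R_n,R)$, which tends to 0.

So $\chi$ is universal, and it is persistent by A(1). If $K'$ is any universal compactum, applying its universality to $\chi$ gives 1-Lipschitz maps $K'\to K$ with arbitrarily dense ranges. Arzelà–Ascoli then gives a 1-Lipschitz surjection. Hence $K$ is the big Ramsey degree.

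**The converse.** We use the following observation here and in Section 7.

> **(O)** Suppose there is $\gamma>0$ such that, for every $N$, some colouring takes $N$ values pairwise at least $\gamma$ apart on every copy. Then there is no universal compactum.

Indeed, a universal compactum would contain $N$ points pairwise at least $\gamma/2$ apart, for every $N$.

Suppose $\rho$ is not totally bounded. Choose $0<r\le1/2$ and points $i_0,i_1,\dots$ pairwise at least $r$ apart. Put $b_n=\operatorname{br}\{\rho(i_n,\cdot)\}$. Some $\Gamma_n\in K_\rho$ contains $b_n$: take $x\in X_\rho$ and form its profile using a dense sequence that begins with $x_{i_n}$.

Comparing upper components at $(i_n,i_n)$ gives $e(b_n,b_m)\ge r$ for all $n\ne m$. Each member of $\Gamma_m$ is comparable with $b_m$, so it is at distance at least $r$ from $b_n$. Thus $d(\Gamma_n,\Gamma_m)\ge r$. By A(1), the colourings $x\mapsto(d(\chi(x),\Gamma_n))_{n<N}$ satisfy (O) with $\gamma=r/2$. ∎

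## 6. Proof of Theorem C

Let $G=\operatorname{Iso}(\mathbb S)$ with the topology of pointwise convergence. Its left completion is $M$. A continuous right action of $G$ on a compact Hausdorff space $Y$ extends to a continuous action of $M$.

Following [9], a point $y\in Y$ is a *completion point* if $yp$ has dense $G$-orbit for every $p\in M$. A *completion flow* is a flow with a completion point. It is *universal* if it maps continuously and equivariantly onto every completion flow.

For a finite tuple $x$, let $K(x)$ be the space of profiles whose end is the distance matrix of $x$. Define
$$\mathcal X=\Big\{\xi\in\prod_xK(x):\ \xi(x\circ j)=\xi(x)^j\text{ for all maps $j$ between finite index sets}\Big\}.$$
This space is compact. Applying coherence and (B1) to the concatenation of $x$ and $x'$ gives $d(\xi(x),\xi(x'))\le d_\infty(x,x')$. Hence $\mathcal X$ is metrizable, and the action $(\xi p)(x)=\xi(px)$ is continuous.

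By (2), $\chi\in\mathcal X$. By coherence, conditions on a single tuple give a base for the topology. So Theorem A(1) and ultrahomogeneity show that $\chi$ is a completion point, and that each projection $\mathcal X\to K(x)$ is onto.

**Universality.** Let $y$ be a completion point of a flow $Y$. Consider a pair $(F,\varepsilon)$ with $F:Y\to\mathbb R$ continuous and $\varepsilon>0$. By compactness of $Y$ and continuity of the action, there are a finite tuple $x$ and $\Lambda>0$ with
$$|F(yp)-F(yp')|\le\Lambda\, d_\infty(px,p'x)+\varepsilon$$
for all $p,p'\in G$, and hence for all $p,p'\in M$. The function
$$\psi(x')=\inf_{p\in M}\big(F(yp)+\Lambda\, d_\infty(px,x')\big)$$
is bounded and $\Lambda$-Lipschitz, and $|\psi(px)-F(yp)|\le\varepsilon$. Fix these data for each pair $(F,\varepsilon)$.

Let $\Sigma$ be a finite set of pairs. Apply Theorem A(2) successively to the colourings $\psi/\Lambda$, with sufficiently small errors. Conclusion (b) passes to subcopies, and we use (a) from the last application. We obtain $q_\Sigma\in M$ such that, for every $(F,\varepsilon)\in\Sigma$,
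$$|F(yq_\Sigma g)-F(yq_\Sigma g')|\le\Lambda\, d(\chi(gx),\chi(g'x))+5\varepsilon\qquad(g,g'\in G).\tag{5}$$

Let $y^*$ be a cluster point of the net $(yq_\Sigma)$. Then (5) holds with $y^*$ in place of $yq_\Sigma$, for every pair. So $\chi g\mapsto y^*g$ is well defined and uniformly continuous. It extends to a continuous equivariant map $\mathcal X\to Y$.

To see that this map is onto, fix $(F,\varepsilon)$. Choose a finite $G_0\subseteq G$ such that $\{\chi(gx):g\in G_0\}$ is $\varepsilon/\Lambda$-dense in $K(x)$. The point $yq_\Sigma$ has dense orbit, so by (5) the set $F(yq_\Sigma G_0)$ is $6\varepsilon$-dense in $F(Y)$ whenever $(F,\varepsilon)\in\Sigma$. Since $G_0$ is finite, the same holds for $F(y^*G_0)$. As $F$ and $\varepsilon$ are arbitrary, $y^*G$ is dense.

**Uniqueness.** It suffices to show that every continuous equivariant surjection $\Theta:\mathcal X\to\mathcal X$ is injective. Fix a finite tuple $x$ and $\varepsilon>0$. Apply Theorem A(2) to the colouring $\Theta(\chi)$ of tuples of that length. Since $\Theta$ commutes with $M$, we get $q$ such that
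$$d\big(\Theta(\xi)(x),\Theta(\xi')(x)\big)\le d(\xi(x),\xi'(x))+\varepsilon$$
for all $\xi,\xi'\in\chi qG$. By density this holds on all of $\mathcal X$.

As $\varepsilon$ is arbitrary, $\Theta$ induces a 1-Lipschitz surjection of each compactum $K(x)$ onto itself. Such a map is an isometry, so $\Theta$ is injective. ∎

## 7. Proof of Theorem D

By the Banach–Mazur theorem, we may assume $E\subseteq C[0,1]$. Put $\gamma=10^{-3}$. We construct sets $Z_1,Z_2,\dots\subseteq C[0,1]$, pairwise at distance at least $\gamma$, each meeting the unit sphere of every linear isometric copy of $c$. The theorem then follows from (O), by applying the colourings $v\mapsto(\min\{\gamma,d(v,Z_n)\})_{n\le N}$ to the first entry of a tuple.

Let $P_m$ be the partial sum projections of the Faber–Schauder basis. They have finite rank and norm 1, and they converge pointwise to the identity. For an integer interval $J=[m,m']$, define the 2-Lipschitz seminorms
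$$\mu_J(v)=\|P_{m'}v-P_mv\|,\qquad \nu_J(v)=\|1.05\,P_{m'}v-0.05\,P_mv\|.$$

Put $v\in Z_n$ if there are integers $m_0<\dots<m_{2n}$ for which the following hold. Here $B_k=[m_k,m_{k+1}]$ for $k<2n$, $B_{2n}=[m_{2n},\infty)$, and $J$ ranges over finite intervals.

- **(Z1)** $\mu_{B_0}(v)\ge0.9-\gamma$, and $\mu_J(v)\le0.6+\gamma$ for all $J\subseteq[m_1,\infty)$.
- **(Z2)** For odd $k$: $\nu_{B_k}(v)\ge1.005-\gamma$, and $\mu_J(v)\le0.2+\gamma$ for all $J\subseteq B_k$.
- **(Z3)** For even $k$: $\nu_J(v)\le1+\gamma$ for all $J\subseteq B_k$, and $\mu_{B_k}(v)\ge0.3-\gamma$ if $k<2n$.

**The sets are separated.** Suppose $v\in Z_n$, $v'\in Z_{n'}$ and $\|v-v'\|\le\gamma$. Use primes for the data of $v'$. By (Z1), $B'_0\not\subseteq[m_1,\infty)$. So $m'_0<m_1$, and every odd block of $v$ lies in $[m'_0,\infty)$.

By the bounds on $\nu$, no odd block of $v$ is contained in an even block of $v'$. So each odd block of $v$ meets an odd block of $v'$.

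If two odd blocks of $v$ met the same odd block of $v'$, that block would contain an even block of $v$ lying between them. This contradicts the bounds on $\mu$. Hence $n\le n'$, and by symmetry $n=n'$.

**Each set meets every copy.** Let $T:c\to C[0,1]$ be a linear isometric embedding. Let $\mathbf 1$ be the constant sequence and $e_i$ the unit vectors of $c$. The sequence $(Te_i)$ is weakly null, so $P_mTe_i\to0$ as $i\to\infty$, for each $m$.

Given $\kappa>0$, we can therefore choose $m_0,v_0,m_1,v_1,\dots,m_{2n},v_{2n}$ in turn, with the $m_k$ increasing and the $v_k=Te_{i_k}$ distinct, so that:

- $\|P_mT\mathbf 1-T\mathbf 1\|\le\kappa$ for $m\ge m_0$;
- $\|P_mv_k\|\le\kappa$ for $m\le m_k$;
- $\|P_mv_k-v_k\|\le\kappa$ for $k<2n$ and $m\ge m_{k+1}$.

Set $\lambda_0=-0.9$ and $\lambda_{2n}=0$. Set $\lambda_k=0.1$ for odd $k$, and $\lambda_k=-0.3$ for the remaining even $k$. Put
$$y_k=0.9\,T\mathbf 1+\sum_{j<k}\lambda_jv_j,\qquad v=y_{2n}.$$
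The entries of each $T^{-1}y_k$ lie in $\{0,\,0.6,\,0.9,\,1\}$, and $\|v\|=1$.

All the estimates below hold up to an error $O(n\kappa)$, uniformly in the intervals. We have $P_{m_k}v\approx y_k$. For $m\ge m_k$ we have $P_my_k\approx y_k$, and for $m\in B_k$,
$$P_mv\approx y_k+\lambda_kP_mv_k.$$
It follows that $\mu_{B_k}(v)\approx|\lambda_k|$ for $k<2n$, and that $\mu_J(v)$ is at most $2|\lambda_k|$ for $J\subseteq B_k$. For $J\subseteq[m_1,\infty)$,
$$\mu_J(v)\approx\mu_J(v-y_1)\le2\|v-y_1\|\le0.6.$$
For odd $k$,
$$\nu_{B_k}(v)\approx\|y_k+0.105\,v_k\|=1.005.$$
Finally, for even $k$ and $[m,m']\subseteq B_k$,
$$1.05\,P_{m'}v-0.05\,P_mv\approx\tfrac12P_{m'}(y_k+2.1\lambda_kv_k)+\tfrac12P_m(y_k-0.1\lambda_kv_k).$$
Both vectors in parentheses have norm at most 1, since $0.9+2.1\lambda_k$ and $0.9-0.1\lambda_k$ lie in $[-0.99,0.99]$.

So $v\in Z_n$ when $\kappa$ is small enough. ∎

## References

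1. T. Bice, N. de Rancourt, J. Hubička, M. Konečný, *Big Ramsey degrees in the metric setting*, EUROCOMB'23, 134–141; arXiv:2303.14577.
2. T. Bice, N. de Rancourt, J. Hubička, M. Konečný, *Oscillation stability by the Carlson–Simpson theorem*, arXiv:2501.18552.
3. *Big Ramsey degrees of metric structures*, abstract of a Fields Institute talk on joint work of the authors of [1], www1.fields.utoronto.ca/talks/Big-Ramsey-degrees-metric-structures.
4. T. J. Carlson, S. G. Simpson, *A dual form of Ramsey's theorem*, Adv. Math. 53 (1984), 265–290.
5. S. Todorcevic, *Introduction to Ramsey Spaces*, Princeton University Press, 2010.
6. L. Nguyen Van Thé, N. Sauer, *The Urysohn sphere is oscillation stable*, Geom. Funct. Anal. 19 (2009).
7. N. Dobrinen, A. Zucker, *Infinite-dimensional Ramsey theory for binary free amalgamation classes*, arXiv:2303.04246.
8. J. Hubička, *Big Ramsey degrees using parameter spaces*, Adv. Math. 478 (2025).
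9. A. Zucker, *Big Ramsey degrees and topological dynamics*, Groups Geom. Dyn. 13 (2019), 235–276.
10. W. T. Gowers, *Lipschitz functions on classical spaces*, European J. Combin. 13 (1992).
11. M. Balko, D. Chodounský, N. Dobrinen, J. Hubička, M. Konečný, L. Vena, A. Zucker, *Exact big Ramsey degrees for finitely constrained binary free amalgamation classes*, J. Eur. Math. Soc. 28 (2026).
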